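# Murmurations of class group $L$-functions from a fourth moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wang's murmuration formula for imaginary quadratic fields, with a larger power saving. The only character sum estimate used is the Pólya–Vinogradov inequality. We also find a term missing from the printed formula. It matters only when $p/X$ is unbounded and lies just above the square of a half-integer.

## 1. Known results and what is new

### Notation

Call $D$ *admissible* if it is a squarefree integer with $D>3$ and $D\equiv3\pmod 4$. Let $h(D)$ be the class number of $\mathbb Q(\sqrt{-D})$ for admissible $D$, and put $h(D)=0$ for every other rational $D$. Write $\chi_D(n)=\left(\frac{-D}{n}\right)$. The letter $\ell$ denotes a prime.

Let $J=[X,X+Y]$, let $\mathcal D$ be the set of admissible $D\in J$, let $p$ be an odd prime, and put $\xi=p/X$. We study
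$$
G=\frac{\sqrt p\,\sum_{D\in\mathcal D}\sum_{\psi\ne1}a_\psi(p)}{\sum_{D\in\mathcal D}(h(D)-1)},\qquad a_\psi(p)=\sum_{N\mathfrak a=p}\psi(\mathfrak a),
$$
where $\psi$ runs over the class group characters of $\mathbb Q(\sqrt{-D})$. Put
$$
A=\prod_\ell\Big(1+\frac{\ell}{(\ell+1)^2(\ell-1)}\Big),\qquad \beta=\frac{4A}{11\zeta(2)},
$$
$$
\gamma_\ell=1-\frac2{\ell^2}-\frac2{\ell(\ell^2-1)},\qquad c(p)=\frac{p+1}{3p}\prod_{\ell>2,\ (p/\ell)=1}\gamma_\ell .
$$
Define $\vartheta(y)$ and $\delta_y(p)\in\{0,1\}$, multiplicatively in $y$, by the following table.

| $y$ | $\vartheta(y)$ | $\delta_y(p)=1$ exactly when |
|---|---|---|
| $\ell^\nu$, $\ell$ odd | $2\left(1+\frac{2\ell^2+\ell-1}{\ell^4-3\ell^2-2\ell+2}\right)$ | $(p/\ell)=1$ |
| $2$ | $4$ | $p\equiv3 \pmod 4$ |
| $4$ | $8$ | $p\equiv5 \pmod 8$ |
| $2^\nu$, $\nu\ge3$ | $8$ | $p\equiv1 \pmod 8$ |

Thus $c(p)\asymp1$ and $\vartheta(y)\ll y^\epsilon$. Finally, set
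$$
M_y(\xi)=\frac{\vartheta(y)}{\beta}\sqrt{\frac{\xi}{4\xi-y^2}}\quad(\text{zero if }4\xi\le y^2),\qquad M_-(\xi)=-\frac{11\pi}{12A}\sqrt\xi,
$$
$$
\mathcal M_p(\xi)=c(p)\sum_{y\ge1}\delta_y(p)M_y(\xi)+M_-(\xi).
$$

### The known result

Wang's main theorem [W, Theorem 1], modelled on Zubrilina's work [Z], assumes
$$
Y\sim X^{1-\delta_Y},\qquad p\ll X^{1+\delta_p},\qquad |\xi-y^2/4|\ge\delta_\xi\quad(y\ge1),\tag{H}
$$
with fixed $\delta_Y,\delta_p,\delta_\xi>0$. (The absolute value is missing in [W] but clearly intended.) It asserts that
$$
G=\mathcal M_p(\xi)+O(X^{-\delta_0+\epsilon}),\qquad
\delta_0=\min\Big\{\tfrac{13-2\sqrt{37}}{42}-\tfrac67\delta_Y-\tfrac{12}7\delta_p,\ \delta_Y-\delta_p\Big\}.\tag{W}
$$
Here $(13-2\sqrt{37})/42<1/50$, and a power saving requires $\delta_p<0.0077\ldots$.

Wang's is the only proof I know; I could not search the later literature. It uses:

- Bombieri's zero-density theorem, with contour integration and Lindelöf-type bounds in zero-free boxes;
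- square-root cancellation in incomplete sums of $\left(\frac{x^2-4p}{n}\right)$;
- the Friedlander–Iwaniec squarefree sieve;
- two lemmas from [Z].

It treats the denominator, the term $y=1$, and general $y$ in turn.

### New results

We prove a stronger formula that needs no separation hypothesis and allows $Y=X$. For a function $M$, write
$$
\langle M\rangle=\int_J M(p/t)\sqrt t\,dt\Big/\int_J\sqrt t\,dt .
$$

**Theorem 1.** *Fix $C,\epsilon>0$. For large $X$, for $X^{15/16}\le Y\le X$, and for odd primes $p\le X^C$,*
$$
G=\langle\mathcal M_p\rangle+O\big((1+\xi)X^{15/16+\epsilon}/Y\big).
$$

To recover Wang's form, let $y_0$ be the largest integer less than $2\sqrt\xi$, and put
$$
\Delta=4\xi-y_0^2,\qquad B=c(p)\delta_{y_0}(p)\big(\langle M_{y_0}\rangle-M_{y_0}(\xi)\big),
$$
with $B=0$ if $y_0=0$.

**Corollary 2.** *Assume (H).*

**(a)** *Suppose $\delta_Y<1/16$, as is automatic when $\delta_0>0$. Then*
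$$
G=\mathcal M_p(\xi)+B+O(X^{-\delta_*+\epsilon}),\qquad
\delta_*=\min\{\tfrac1{16}-\delta_Y-\delta_p,\ \delta_Y-\delta_p\}\ge\delta_0,
$$
*and $B\ll X^{-\delta_Y+\epsilon}(\xi/\Delta)^{3/2}$. In particular, (W) holds with $\delta_*$ in place of $\delta_0$ whenever $\xi$ is bounded or $\Delta\gg\xi^{1/3}$.*

**(b)** *The term $B$ cannot always be omitted. There is a sequence satisfying (H), with $\delta_0>0$, along which $G-\mathcal M_p(\xi)\to\infty$.*

**(c)** *If $\delta_Y\ge1/16$, then (W) holds whenever $G$ is defined.*

So the printed theorem needs a correction when $\xi$ is unbounded: in the range of (a), it is true exactly when $B$ fits inside its error term. In that range, (H) alone gives (W) with exponent
$$
\min\{\tfrac1{16}-\delta_Y-\delta_p,\ \delta_Y-\tfrac32\delta_p\}.
$$
With Wang's main term unchanged, this extends the range of power saving from $\delta_p<0.0077\ldots$ to $\delta_p<1/40$.

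### Method and inputs

The numerator of $G$ samples $L(1,\chi_D)$ at only about $\sqrt X$ discriminants. Pólya–Vinogradov truncates the series at about $\sqrt X$ terms, which is just too long to average by periodicity. Lemma 3 shows that $X^{3/8}$ terms suffice on average over *any* such set. Periodicity then does the averaging, and one proposition covers the denominator and every $y$.

None of the four tools listed above is needed. Besides basic arithmetic of quadratic fields and the divisor bound $\tau(n)\ll n^\epsilon$, we use two textbook facts [D, Chapters 6 and 23].

- **Class number formula.** For admissible $D$, the character $\chi_D$ is primitive modulo $D$, and $h(D)=\pi^{-1}\sqrt D\,L(1,\chi_D)$.
- **Pólya–Vinogradov.** The sum of a nonprincipal character modulo $q$ over any interval is $O(\sqrt q\log q)$.

Only the degenerate case (c), where the error in (W) exceeds the main term, also uses Siegel's bound $h(D)\gg D^{1/2-\epsilon}$ [D, Chapter 21].

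**Credit.** The orthogonality step in §5 is Wang's. Raising a character sum to a power before averaging is a classical device associated with Linnik, and with Barban [B] for class numbers. The switch to the complementary divisor in §3 follows Estermann [E]. Writing such constants as products of local averages is in the spirit of [G] and [DKS].

We write $U\lessapprox V$, or $U=\widetilde O(V)$, if $|U|\ll_\epsilon X^\epsilon V$ for every $\epsilon>0$.

## 2. Truncation on an arbitrary set of discriminants

**Lemma 3.** *Let $\sqrt X\le R\le X$ and $T=R^{3/4}$. If $\mathcal S$ is a set of admissible $D\le2X$ with $|\mathcal S|\lessapprox R$, then*
$$
\sum_{D\in\mathcal S}\Big|\sum_{n>T}\frac{\chi_D(n)}n\Big|\lessapprox R^{7/8}.
$$

*Proof.* The partial sums of $\chi_D$ are at most $2X$ in size. Hence the terms $n>X^2$ contribute $O(1/X)$ for each $D$, and $O(1)$ in total. Define the real numbers
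$$
E_D=\sum_{T<n\le X^2}\frac{\chi_D(n)}n,\qquad W(m)=\sum_{D\in\mathcal S}\chi_D(m).
$$
Expanding the fourth power and using the divisor bound gives
$$
\sum_{D\in\mathcal S}E_D^4\lessapprox\sum_{T^4<m\le X^8}\frac{|W(m)|}m .
$$
For $D\ne D'$, the character $\chi_D\chi_{D'}$ is nonprincipal modulo $DD'\le4X^2$. So for $M\ge T^4=R^3\ge RX$, Pólya–Vinogradov gives
$$
\sum_{M<m\le2M}W(m)^2\lessapprox RM+R^2X\le 2RM .
$$
By Cauchy–Schwarz, each dyadic block of $m$ contributes $\lessapprox R^{1/2}$. Thus $\sum E_D^4\lessapprox R^{1/2}$, and Hölder's inequality gives $\sum|E_D|\lessapprox R^{3/4}R^{1/8}$. ∎

## 3. One mean value

Define a function on $\mathbb Q_\ell$ by
$$
f_\ell(D)=\big(1-\chi_D(\ell)/\ell\big)^{-1}
$$
for $D\in\mathbb Z_\ell\setminus\ell^2\mathbb Z_\ell$ when $\ell$ is odd, and for $D\in3+4\mathbb Z_2$ when $\ell=2$. Put $f_\ell=0$ elsewhere. In particular, $f_2=2/3$ on $3+8\mathbb Z_2$ and $f_2=2$ on $7+8\mathbb Z_2$.

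We treat two cases together:

- **Linear:** $Q(x)=x$, with $y=1$ and $R=X$.
- **Quadratic:** $Q(x)=Q_y(x)=(4p-x^2)/y^2$, with $1\le y\le2\sqrt\xi$ and $R=\sqrt X$. Here $p\nmid y$, since $y<p$.

Giving $\mathbb Z_\ell$ measure $1$, put
$$
\sigma_\ell=\int_{\mathbb Z_\ell}f_\ell(Q(x))\,dx,\qquad \mathfrak S(Q)=\prod_\ell\sigma_\ell .
$$

We need two elementary facts. First, for $a\ge1$,
$$
\{x\in\mathbb Z:Q(x)\in a^2\mathbb Z\}\ \text{ consists of }O((ay)^\epsilon)\text{ classes modulo }a^2y^2.\tag{1}
$$
This is trivial in the linear case. In the quadratic case, $x^2\equiv4p\pmod{\ell^{2j}}$ has at most two solutions for $\ell\nmid2p$, none for $\ell=p$, and at most eight for $\ell=2$.

Second,
$$
\sum_{x\bmod\ell}\Big(\frac{x^2-4p}\ell\Big)=-1\qquad(\ell\nmid2p),\tag{2}
$$
because $(x-z)(x+z)=4p$ has exactly $\ell-1$ solutions modulo $\ell$.

**Proposition 4.** *In either case, let $I$ be an interval on which $Q$ is monotone and $X\le Q\le2X$. Then, uniformly in $I$, $y$ and $p\le X^C$,*
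$$
\sum_{x\in I\cap\mathbb Z}h(Q(x))=\frac{\mathfrak S(Q)}\pi\int_I\sqrt{Q(x)}\,dx+\widetilde O\big(X^{1/2}R^{7/8}\big).
$$

*Proof.* By the class number formula and partial summation, it suffices to prove, for every such $I$, that
$$
\sum_{\substack{x\in I\cap\mathbb Z\\Q(x)\text{ admissible}}}L(1,\chi_{Q(x)})=\mathfrak S(Q)|I|+\widetilde O(R^{7/8}).\tag{3}
$$
We have $|I|\le X$ in the linear case and $|I|\le y\sqrt X$ in the quadratic case. So $|I|\le y^2R$ in both, and (1) gives
$$
N_a:=\#\{x\in I\cap\mathbb Z:Q(x)\in a^2\mathbb Z\}\lessapprox R/a^2+1 .
$$
Put $T=R^{3/4}$ and $V=R^{1/8}$.

**Step 1: truncate the series.** The values $Q(x)$ are distinct, and $N_1\lessapprox R$. By Lemma 3, we may replace $L(1,\chi_D)$ in (3) by $\sum_{n\le T}\chi_D(n)/n$. This sum is $O(\log X)$ for every integer $D$.

**Step 2: truncate the sieve.** Detect squarefree $D$ by $\sum_{a^2\mid D}\mu(a)$. Discarding the terms $a>V$ costs $\lessapprox\sum_{a>V}N_a$. The range $V<a\le T$ contributes $\lessapprox R/V+T\ll R^{7/8}$.

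Terms with $a>T$ occur only in the quadratic case. Writing $Q(x)=ka^2$, we then have
$$
x^2+k(ay)^2=4p,\qquad 1\le k\le 2X/T^2=2X^{1/4}.
$$
The field $\mathbb Q(\sqrt{-k})$ has at most $\tau(4p)=6$ integral ideals of norm $4p$, each with at most six generators. Each $k$ therefore gives at most $36$ pairs $(x,a)$. Hence $\sum_{a>T}N_a\ll X^{1/4}\le R^{7/8}$.

**Step 3: use periodicity.** What remains is
$$
\sum_{a\le V}\sum_{n\le T}\frac{\mu(a)}n\sum_{x\in I\cap\mathbb Z}g_{a,n}(x),
$$
where $g_{a,n}(x)=\chi_{Q(x)}(n)$ if $Q(x)\in a^2\mathbb Z\cap(3+4\mathbb Z)$, and $g_{a,n}(x)=0$ otherwise.

The function $g_{a,n}$ has period $8na^2y^2$. By (1), it has $\lessapprox n$ nonzero terms in each period. If $\rho(a,n)$ denotes its mean, the inner sum is therefore $\rho(a,n)|I|+\widetilde O(n)$. These errors total $\widetilde O(VT)=\widetilde O(R^{7/8})$.

**Step 4: complete the sums.** By the Chinese remainder theorem,
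$$
\rho(a,n)=\prod_\ell\int_{\mathbb Z_\ell}\mathbf 1[Q(x)\in a^2\mathbb Z_\ell]\ \chi_{Q(x)}(\ell)^{v_\ell(n)}\,dx,\tag{4}
$$
with the extra condition $Q(x)\in3+4\mathbb Z_2$ at $\ell=2$.

Let $n^*$ be the product of the primes $\ell\nmid2py$ for which $v_\ell(n)$ is odd. At such a prime, the factor in (4) is $0$ if $\ell\mid a$ or $Q$ is linear. Otherwise it is $-1/\ell$, by (2). Bounding every other integrand by its indicator function and using (1), we get
$$
|\rho(a,n)|\ll (ay)^{\epsilon-2}/n^* .
$$
Also $\sum_n n^{-3/4}/n^*\lessapprox1$, because its Euler factors are $1+O(\ell^{-3/2})$ for $\ell\nmid2py$ and are less than $3$ otherwise.

Hence $\sum_{a,n}\mu(a)\rho(a,n)/n$ converges absolutely, and its terms with $a>V$ or $n>T$ contribute
$$
\lessapprox y^{-2}\big(V^{-1}+T^{-1/4}\big)\ll y^{-2}R^{-1/8}.
$$
Since $|I|\le y^2R$, including these terms costs $\widetilde O(R^{7/8})$.

By (4), the complete series is an Euler product. At $\ell$, the sum over $v_\ell(a)\in\{0,1\}$ removes $\ell^2\mathbb Z_\ell$, and the sum over $v_\ell(n)$ is the geometric series for $f_\ell$. The factor is thus $\sigma_\ell$, which proves (3). ∎

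## 4. The constants

**Lemma 5.** *In the linear case, $\mathfrak S(Q)=\beta$. In the quadratic case, $y^2\mathfrak S(Q_y)=c(p)\delta_y(p)\vartheta(y)$.*

*Proof.* In the linear case, write $\beta_\ell$ for $\sigma_\ell$. Then $\beta_2=\frac18(\frac23+2)=\frac13$. For odd $\ell$,
$$
\beta_\ell=\frac{\ell-1}{2\ell}\Big(\frac\ell{\ell-1}+\frac\ell{\ell+1}\Big)+\frac{\ell-1}{\ell^2}=1-\frac1{\ell^2(\ell+1)}.
$$
The last expression is the Euler factor of $A/\zeta(2)$, and equals $11/12$ at $\ell=2$. So $\prod\beta_\ell=\frac13\cdot\frac{12}{11}\cdot A/\zeta(2)=\beta$.

In the quadratic case, put $\nu=v_\ell(y)$.

**Primes not dividing $y$.** For $\ell\nmid2p$, equation (2) determines how often $\chi_{Q(x)}(\ell)$ takes each value.

- If $(p/\ell)=-1$, the values $+1$ and $-1$ occur on $\frac{\ell-1}2$ and $\frac{\ell+1}2$ classes. So $\sigma_\ell=1$.
- If $(p/\ell)=1$, they occur on $\frac{\ell-3}2$ and $\frac{\ell-1}2$ classes, and $Q$ has two simple roots. So
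$$
\sigma_\ell=\frac{\ell-3}{2(\ell-1)}+\frac{\ell-1}{2(\ell+1)}+\frac{2(\ell-1)}{\ell^2}=\gamma_\ell .
$$

At $\ell=p$, the integrand is $p/(p-1)$ for $p\nmid x$ and $1$ for $p\mid x$. So $\sigma_p=1+1/p$.

At $\ell=2$, only odd $x$ contribute, and they give $Q(x)\equiv3\pmod 8$. So $\sigma_2=1/3$.

These are exactly the Euler factors of $c(p)$. It remains to show that, for $\ell\mid y$, the number $\ell^{2\nu}\sigma_\ell$ is the corresponding factor of $c(p)$ times $\delta_{\ell^\nu}(p)\vartheta(\ell^\nu)$.

**The case $\ell^\nu=2$.** For $Q(x)$ to be a $2$-adic unit we need $x=4w$, and then $Q(x)\equiv p-4w^2\pmod8$. A contribution requires $p\equiv3\pmod4$, in which case the classes $3$ and $7$ occur equally often. Thus $4\sigma_2=\frac43\delta_2(p)$, as required.

**All other cases with $\ell\mid y$.** If $D=Q(x)\in\mathbb Z_\ell$, then $(x/2)^2=p-y^2D/4$ is a unit. Squaring maps $\mathbb Z_\ell^\times$ onto a subgroup of index $e$, where $e=2$ for odd $\ell$ and $e=4$ for $\ell=2$. It therefore carries Haar measure to $e$ times Haar measure on that subgroup. Changing variables from $x$ to $D$ gives
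$$
\sigma_\ell=e\,\big|y^2/2\big|_\ell\int_{\mathbb Z_\ell}f_\ell(D)\,\mathbf 1[\,p-y^2D/4\text{ is a square}\,]\,dD .
$$
A unit is a square exactly when it is a square modulo $\ell$, or modulo $8$ if $\ell=2$. On the support of $f_\ell$, the indicator is therefore the constant $\delta_{\ell^\nu}(p)$.

So $\ell^{2\nu}\sigma_\ell$ equals $\frac83\delta_{2^\nu}(p)$ for $\ell=2$, and $2\beta_\ell\delta_{\ell^\nu}(p)$ for odd $\ell$. Both are as required, since
$$
\frac{2\beta_\ell}{\gamma_\ell}=\frac{2(\ell^4-\ell^2-\ell+1)}{\ell^4-3\ell^2-2\ell+2}=\vartheta(\ell^\nu).\qquad∎
$$

## 5. Proof of Theorem 1

Put $H=\frac\beta\pi\int_J\sqrt t\,dt\asymp Y\sqrt X$. The linear case of Proposition 4 evaluates the denominator:
$$
\sum_{D\in\mathcal D}(h(D)-1)=H\big(1+\widetilde O(X^{7/8}/Y)\big).\tag{5}
$$

The field $\mathbb Q(\sqrt{-D})$ has $1+\chi_D(p)$ ideals of norm $p$. Its units are $\pm1$, so each principal one has a unique generator $(x+y\sqrt{-D})/2$ with $y\ge1$. These generators correspond to the integer solutions of $x^2+Dy^2=4p$ with $y\ge1$. Orthogonality of characters now gives
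$$
\sum_{D\in\mathcal D}\sum_{\psi\ne1}a_\psi(p)=\sum_{1\le y\le2\sqrt\xi}\ \sum_{\substack{x\in\mathbb Z\\Q_y(x)\in J}}h(Q_y(x))-\sum_{D\in\mathcal D}(1+\chi_D(p)).\tag{6}
$$

**The first sum.** For each $y$, apply Proposition 4 to $x\ge0$ and to $x<0$, and substitute $t=Q_y(x)$. With Lemma 5, this gives
$$
\begin{aligned}
\sqrt p\sum_{Q_y(x)\in J}h(Q_y(x))
&=\frac{y^2\mathfrak S(Q_y)}\pi\int_{\substack{t\in J\\y^2t<4p}}\frac{\sqrt{pt}\;dt}{\sqrt{4p-y^2t}}+\widetilde O(\sqrt p\,X^{15/16})\\
&=H\,c(p)\delta_y(p)\langle M_y\rangle+\widetilde O(\sqrt p\,X^{15/16}).
\end{aligned}
$$
Summed over $y$, the errors are $\widetilde O(\xi X^{23/16})$.

**The second sum.** Möbius inversion gives
$$
\sum_{D\in\mathcal D}(1+\chi_D(p))=\sum_{a\text{ odd}}\mu(a)\sum_{\substack{k\equiv3\ (4)\\a^2k\in J}}\Big(1+\Big(\frac{-a^2k}p\Big)\Big).
$$
As $4$ is invertible modulo $p$, Pólya–Vinogradov applies to the progression in $k$. Together with the trivial bound, it shows that the inner sum is
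$$
\frac Y{4a^2}+O\big(\min\{\sqrt p\log p,\ X/a^2\}\big).
$$
The total is therefore $Y/(3\zeta(2))+\widetilde O(X^{1/2}p^{1/4})$. Multiplied by $-\sqrt p$, this becomes $H\langle M_-\rangle+\widetilde O(\xi^{3/4}X^{5/4})$.

**The quotient.** The numerator of $G$ is thus
$$
H\langle\mathcal M_p\rangle+\widetilde O\big((1+\xi)X^{23/16}\big).\tag{7}
$$
The integral of $(4p-y^2t)^{-1/2}$ over $\{t\in J:y^2t<4p\}$ is at most $2\sqrt Y/y$. Hence $\langle\mathcal M_p\rangle\lessapprox\sqrt{p/Y}\le\sqrt\xi\,X^{1/32}$. Dividing (7) by (5) proves Theorem 1. ∎

## 6. Proof of Corollary 2

**(a)** Put $\eta=Y/X$ and $\Delta_y=4\xi-y^2$. Only $y\le y_0$ contribute to either main term. With $t=sX$, we have
$$
M_y(p/t)=\frac{\vartheta(y)}\beta\, m_y(s),\qquad m_y(s)=\sqrt{\frac{\xi}{4\xi-y^2s}},
$$
where $m_y(s)=0$ for $y^2s\ge4\xi$. The average $\langle\cdot\rangle$ is over $s\in[1,1+\eta]$, with density $\asymp1/\eta$. We claim that
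$$
\langle M_y\rangle-M_y(\xi)\ll\vartheta(y)\,\eta\,(\xi/\Delta_y)^{3/2}.\tag{8}
$$
If $y^2\eta\le\Delta_y/2$, this follows from the mean value theorem. Otherwise, use $\int_1^\infty m_y(s)\,ds=2\sqrt{\xi\Delta_y}/y^2$. Both terms on the left of (8) are then $\ll\vartheta(y)\sqrt{\xi/\Delta_y}$, while $\eta\xi/\Delta_y\gg1$. This proves (8).

Taking $y=y_0$ gives the bound for $B$. For $y=y_0-j$ with $j\ge1$, we have $\Delta_y\ge2j\sqrt\xi$, so these terms contribute $\lessapprox\eta\xi^{3/4}$ in total. Also $\langle M_-\rangle-M_-(\xi)\ll\eta\sqrt\xi$. Theorem 1 now gives
$$
G=\mathcal M_p(\xi)+B+\widetilde O\Big((1+\xi)\Big(\frac{X^{15/16}}Y+\frac YX\Big)\Big),
$$
which is the stated formula. We have $\delta_*\ge\delta_0$ because $\frac1{16}-\frac17\delta_Y>\frac1{50}$.

If $y_0\ge1$, then (H) gives $\Delta\ge4\delta_\xi$. So $B\lessapprox\eta\xi^{3/2}$ always, and $B\lessapprox\eta\xi$ if $\xi$ is bounded or $\Delta\gg\xi^{1/3}$.

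**(b)** Take $\delta_p=0.004$ and $\delta_Y=0.005$, so that $\delta_0=\delta_*=0.001$. Let $p\to\infty$ through primes congruent to $1$ modulo $8$. Choose a power of two $y_0$ with $y_0^2\asymp p^{\delta_p/(1+\delta_p)}$, and set
$$
X=\frac{4p}{y_0^2+1},\qquad Y=X^{1-\delta_Y}.
$$
Then $\xi\asymp X^{\delta_p}$ and $\Delta=1$, and (H) holds with $\delta_\xi=1/4$. For large $p$ we have $\delta_{y_0}(p)=1$ and $\vartheta(y_0)=8$.

Since $y_0^2\eta\to0$, the derivative $m_{y_0}'(s)$ is positive and $\asymp\xi^{3/2}$ throughout $[1,1+\eta]$. Hence $B\asymp\eta\xi^{3/2}\asymp X^{0.001}$, and (a) gives $G-\mathcal M_p(\xi)\to\infty$.

The discrepancy arises in [W, §4.1], which uses $4p-y^2X\asymp p$. That estimate is not uniform in $y$ when $\xi$ is unbounded.

**(c)** Here crude bounds suffice. We have
$$
-\delta_0>\tfrac67\delta_Y-\tfrac1{50}+\delta_p>\tfrac12\delta_Y+\delta_p .
$$
Under (H), $\mathcal M_p(\xi)\lessapprox1+\xi\ll X^{-\delta_0}$, so we need only bound $G$. If $\delta_Y\ge5/8$, then $-\delta_0>\frac12+\delta_p$, and the trivial bound $|G|\le2\sqrt p$ is enough.

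Otherwise $Y\gg X^{3/8}$. Count $\mathcal D$ by Möbius inversion as in §5. Terms with $a>X^{1/3}$ have $k\le2X^{1/3}$, and each such $k$ allows at most $1+Y/\sqrt{kX}$ values of $a$. Therefore
$$
|\mathcal D|=\frac Y{3\zeta(2)}+O\big(X^{1/3}+YX^{-1/3}\big)\gg Y.
$$
By Siegel's bound, the denominator of $G$ is $\gg YX^{1/2-\epsilon}$.

In (6), $x$ lies in at most two intervals of length at most $y\sqrt Y$. By (1), each $y$ gives $\lessapprox\sqrt Y$ nonzero terms, and each term is $\lessapprox\sqrt X$. Hence
$$
G\lessapprox\xi\sqrt{X/Y}+\sqrt\xi\ll X^{\delta_p+\delta_Y/2}\le X^{-\delta_0}.\qquad∎
$$

## References

Only [D] is used in the proofs. The others are cited for credit, from memory apart from [W].

- **[B]** M. B. Barban, *The "large sieve" method and its applications in the theory of numbers*, Russian Math. Surveys 21 (1966).
- **[D]** H. Davenport, *Multiplicative Number Theory*, 3rd ed., Springer, 2000.
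- **[DKS]** C. David, D. Koukoulopoulos and E. Smith, *Sums of Euler products and statistics of elliptic curves*, Math. Ann. 368 (2017).
- **[E]** T. Estermann, *Einige Sätze über quadratfreie Zahlen*, Math. Ann. 105 (1931).
- **[G]** E.-U. Gekeler, *Frobenius distributions of elliptic curves over finite prime fields*, Int. Math. Res. Not. (2003).
- **[W]** Z. Wang, *Murmurations of Hecke $L$-functions of imaginary quadratic fields*, arXiv:2503.17967.
- **[Z]** N. Zubrilina, *Murmurations*, arXiv:2310.07681.
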